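# Sharp bounds on the images of hot spots orbiting relativistic fluid spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain exact results for a hot spot lensed by a transparent static fluid star with non-increasing density and an otherwise arbitrary equation of state. The bending and the travel time of a light ray are written as integrals of the Weyl curvature with positive kernels. It follows that, at fixed mass and radius, the constant-density star minimizes both quantities at every impact parameter. We count its images exactly, at all orders and at finite distances, and prove that this count is the minimum over all equations of state. As the Buchdahl limit is approached, the interior images keep a finite flux while their delay diverges, so the black-hole appearance of the limiting star is not shared by nearby regular stars. Finally, the images determine the equation of state when there are no light rings. In contrast, every smooth star with $R<3M$ and non-degenerately decreasing density belongs to an infinite-dimensional family of fluid stars with different equations of state and identical images, light curves and centroids.

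## I. Introduction

The GRAVITY instrument has detected orbital motion in flares from the galactic centre [1], and the Event Horizon Telescope has resolved the same region [2]. Such observations can test whether the central object has a horizon, provided that the signatures of horizonless alternatives [3] are known independently of the details of their matter.

Relativistic fluid spheres are the simplest alternatives. Tamm and Rosa [4] ray-traced hot spots around constant-density stars with $R/M\in\{2.25,2.5,3,5\}$. They found a black-hole-like image at the Buchdahl limit, additional interior tracks for the two intermediate radii, and, for $R=5M$, a pair of secondary tracks above a critical inclination. They conjectured that compactness is the main factor behind these properties, whatever the matter content.

Related work is mostly numerical or asymptotic. The exact lens equation and the qualitative theory of transparent stars are reviewed by Perlick [5]. Dolan and Stratton [6] found numerically that the deflection by a constant-density star with $R>3M$ has one stationary point. Strong-deflection expansions describe the higher-order images inside the photon sphere [7,8], and recent computations for boson stars show that image multiplicity depends on the internal structure [9]. The closest rigorous result that we know is due to Urbano and Veermäe [10]: the constant-density star minimizes the *radial* light-crossing time. Their argument compares the metric components pointwise. It does not cover non-radial rays, whose turning points also change with the star.

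Here we treat all rays and all non-increasing density profiles. Theorem 1 shows that the constant-density star is extremal for bending and delay. Theorem 2 turns this into a sharp count of images, and Theorem 3 describes what the images reveal about the interior. Throughout, we use geometrical optics, a transparent star and a point-like source, and set $G=c=1$.

Section II sets up the geometry and proves the comparison theorem. Section III applies it to the observables, and Sec. IV gives our conclusions. Two longer proofs are in the appendices.

## II. Theory and framework

### A. Spacetime metric and matter distribution

Consider the line element

$$ds^2=-N^2dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m}{r},\qquad m=4\pi\int_0^r\rho\,r^2dr. \tag{1}$$

By a *fluid star* we mean a perfect-fluid solution of Einstein's equations of this form, with a regular centre and $N,f>0$. The density $\rho$ is bounded, piecewise smooth, positive and non-increasing for $r<R$. The pressure $p$ is bounded and continuous. For $r>R$ we have $\rho=p=0$ and $N^2=f=1-2M/r$.

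We introduce a radial coordinate $x\in(-\infty,\infty)$ and two functions,

$$dx=\frac{dr}{r\sqrt f},\qquad u=\frac Nr,\qquad v=\frac1r,$$

so that $ds^2=v^{-2}(-u^2dt^2+dx^2+d\Omega^2)$. A prime denotes $d/dx$. For radial and tangential pressures $p_r$ and $p_t$, the field equations give

$$u'=-\frac{u}{\sqrt f}\Big(1-\frac{3m}{r}-4\pi r^2p_r\Big), \tag{2}$$

$$u''=\Big[1-\frac{6m}{r}+8\pi r^2(\rho+p_t-p_r)\Big]u,\qquad v''=\Big[1-\frac{3m}{r}+4\pi r^2\rho\Big]v. \tag{3}$$

The pressure is therefore isotropic if and only if, for one and the same function $W$,

$$u''=(1-W)u,\qquad v''=\Big(1-\frac W2\Big)v. \tag{4}$$

This is a form of the classical isotropy equation [11]. In this case

$$W=\frac{6m}{r}-8\pi r^2\rho,\qquad d(rW)=-8\pi r^3d\rho. \tag{5}$$

Up to sign, $W/6r^2$ is the Weyl scalar $\Psi_2$. By Eq. (5), $rW$ is non-decreasing, so $W\ge0$. Moreover, $W$ vanishes throughout the interior exactly when the density is constant.

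We also need

$$Q=u^2-u'^2,\qquad Q'=2Wuu'. \tag{6}$$

Equation (2) gives $u'/u=-1+O(r^2)$ at the centre, so $Q$ is bounded. In the exterior,

$$W=\frac{6M}{r},\qquad u'=\frac{3M-r}{r^2},\qquad Q=\frac{M(4r-9M)}{r^4}. \tag{7}$$

The function $Q$ is positive everywhere. Indeed, by Eq. (4), $e^{-x}(u+u')$ is non-increasing, and it is positive at large $r$. Likewise, $e^{x}(u-u')$ is non-decreasing, and it is positive near the centre. Both factors of $Q$ are thus positive. At the surface this is Buchdahl's bound $R>9M/4$ [12]. Hence every fluid star has a regular constant-density counterpart with the same $M$ and $R$.

### B. Geodesic motion and light rings

A light ray with impact parameter $b$ satisfies

$$\Big|\frac{d\phi}{dx}\Big|=\frac{bu}{Z},\qquad \Big|\frac{dt}{dx}\Big|=\frac1{uZ},\qquad Z=\sqrt{1-b^2u^2}. \tag{8}$$

Light rings (LRs) are the zeros of $u'$. We place the hot spot at $r_o>\max(R,3M)$ and a static observer at $r=D>r_o$.

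A ray emitted inwards has $b\le b_o\equiv1/u(r_o)$ and descends towards $x_b$, the largest root of $bu=1$. We call the ray *regular* if $u'(x_b)<0$. The angle that it sweeps and its travel time are

$$\Phi(b)=\int_{x_b}^\infty w\,\frac{bu}{Z}\,dx,\qquad T(b)=\int_{x_b}^\infty \frac{w\,dx}{uZ}. \tag{9}$$

Here $w=2$ for $r<r_o$, $w=1$ for $r_o<r<D$, and $w=0$ beyond. If $u'(x_b)=0$, the ray spirals onto an LR and both integrals diverge, because $u'$ is locally Lipschitz.

The ray enters the star if and only if $b<b_R$, where $b_R=3\sqrt3M$ for $R\le3M$ and $b_R=1/u(R)$ for $R>3M$.

The optical geometry of the constant-density interior is known to be part of a round three-sphere (see, e.g., Ref. [13]). Our method is to compare a general star, at each radius, with the round geometry that has the same $u$ and $u'$ there. Along a regular ray, set

$$C=\sqrt{1-b^2Q}=\sqrt{Z^2+b^2u'^2}\in(0,1],$$

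and define angles $\psi,\theta\in[0,\pi)$ and a time $\tau$ by

$$Ce^{i\psi}=-bu'+iZ,\qquad uCe^{i\theta}=-u'+iZ\sqrt Q,\qquad \tau=\theta/\sqrt Q. \tag{10}$$

All three vanish at $x_b$.

**Lemma 1.** *Along a regular ray,*

$$\frac{bu}{Z}=\psi'+W\,\frac{buZ}{C^2}, \tag{11}$$

$$\frac1{uZ}=\tau'+W\,\frac{u^2}{Q^{3/2}}\Big(\frac{\sin\theta}{C}-C\theta\cos\theta\Big). \tag{12}$$

*The coefficients of $W$ are strictly positive for $x>x_b$.*

*Proof.* The argument of $X+iY$ has derivative $(XY'-YX')/(X^2+Y^2)$. Using $Z'=-b^2uu'/Z$ and Eq. (4), we find

$$C^2\psi'=\frac{b^3uu'^2}{Z}+buZ(1-W)=\frac{buC^2}{Z}-WbuZ,$$

which is Eq. (11). Using also Eq. (6),

$$u^2C^2\theta'=\frac{b^2uu'^2\sqrt Q}{Z}-\frac{WuZu'^2}{\sqrt Q}+uZ\sqrt Q\,(1-W)=\frac{uC^2\sqrt Q}{Z}-\frac{Wu^3Z}{\sqrt Q}.$$

Therefore

$$\tau'=\frac1{uZ}-\frac{Wu}{Q^{3/2}}\Big(\frac{Z\sqrt Q}{C^2}+\theta u'\Big),$$

and Eq. (10) turns this into Eq. (12). The bracket in Eq. (12) is clearly positive if $\cos\theta\le0$. Otherwise, $C\theta\cos\theta\le\theta\cos\theta<\sin\theta\le\sin\theta/C$. ∎

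Integrating Eq. (11) gives

$$\Phi(b)=\psi(r_o)+\psi(D)+\int_{x_b}^\infty w\,W\,\frac{buZ}{C^2}\,dx. \tag{13}$$

For $r_o,D\to\infty$ the first two terms add up to $\pi$, and the integral is the deflection angle. In the weak field of a point mass it reduces to $4M/b$. Unlike the Gauss–Bonnet formula of Gibbons and Werner [14], Eq. (13) is an integral along the ray, and its integrand has a fixed sign inside and outside the matter.

The map $\Phi:(0,b_o]\to(0,\infty]$ is continuous. At a regular ray this follows from Eq. (13) and the continuity of $x_b$. At a non-regular ray, Fatou's lemma applied to Eq. (9) shows that $\Phi\to\infty$ from both sides. Finally, $\Phi\to\pi$ as $b\to0$, because $C\to1$ uniformly, $\psi(r_o),\psi(D)\to\pi/2$, and $\int uW\,dx<\infty$.

### C. Comparison with the constant-density star

Let $\Phi_R$ and $T_R$ denote the functions (9) for the constant-density star of mass $M$ and radius $R$. Its entering rays are regular, since $Q$ is constant inside and so $b^2u'(x_b)^2=C(R)^2>0$. Lemma 1 with $W=0$ shows that they sweep an angle $2\psi(R)$ and spend a time $2\tau(R)$ in the star. In particular, for $b<b_R$,

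$$\Phi_R(b)=2\arccos\frac{b\,(R-3M)}{\sqrt{R^4-b^2M(4R-9M)}}+\int_R^D\frac{w\,b\,dr}{r^2Z}. \tag{14}$$

**Theorem 1.** *For every fluid star of mass $M$ and radius $R$, and every $0<b<b_R$,*

$$\Phi(b)\ge\Phi_R(b),\qquad T(b)\ge T_R(b). \tag{15}$$

*Equality in either relation, for a single value of $b$, implies that the density is constant.*

*Proof.* We may assume that the ray is regular. The exterior contributions agree for the two stars. So do $\psi(R)$ and $\tau(R)$, since $u$ and $u'$ are continuous and take their Schwarzschild values at the surface. Lemma 1 then gives

$$\Phi-\Phi_R=2\int_{x_b}^{x(R)}W\frac{buZ}{C^2}\,dx,\qquad T-T_R=2\int_{x_b}^{x(R)}\frac{Wu^2}{Q^{3/2}}\Big(\frac{\sin\theta}{C}-C\theta\cos\theta\Big)dx .$$

Both integrands are non-negative. If either integral vanishes, then $W=0$ just below the surface. Since $rW$ is non-negative and non-decreasing, $W$ then vanishes in the whole interior. ∎

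No assumption on the number of LRs was needed. The limit $b\to0$ of the second inequality is the result of Ref. [10]. The inequalities (15) use only $u''\le u$, so by Eq. (3) they also hold for anisotropic stars with non-increasing density and $p_r\ge p_t$.

For the constant-density star, the integral in Eq. (13) starts at $r=R$. Thus $\Phi_R(b)$ decreases strictly with $R$ as long as $b<b_R$. One measured value $\Phi(b)$ therefore gives, through Eq. (15), an optimal lower bound on the radius that is independent of the equation of state.

Equation (11) also gives the lens map of the thin-shell stars of Ref. [15], which could not be ray-traced in Ref. [4]. Let a constant-density core be bounded at $r_\Sigma>9M/4$ by a shell of surface density $\sigma$ and pressure $P$, with $t$ normalized so that $N$ is continuous. The junction conditions [16] give $u'_+-u'_-=8\pi r_\Sigma(\sigma+P)u$. Since $W=0$ in the core, the entering rays satisfy

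$$\Phi(b)=\Phi_{r_\Sigma}(b)-2(\psi_+-\psi_-),\qquad \cot\psi_\pm=-\frac{bu'_\pm}{Z}\bigg|_{r_\Sigma}. \tag{16}$$

If $\sigma+P>0$, then $\psi_+>\psi_-$. Such a star bends every entering ray less than any shell-free fluid star of the same mass and size.

## III. Astrometry and observables

Let $\vartheta\in[0,\pi]$ be the emission angle, measured from the outward radial direction in the static frame, so that $b=b_o\sin\vartheta$. We regard the swept angle $\Phi$ as a function of $\vartheta$. For $\vartheta\ge\pi/2$ it is given by Eq. (9). For $\vartheta\le\pi/2$ it is the integral of $bu/Z$ from the source to the observer. It is continuous, and it equals $0$ at $\vartheta=0$ and $\pi$ at $\vartheta=\pi$.

Let $\gamma\in(0,\pi)$ be the angle between the hot spot and the observer, as seen from the centre. The images of order $n$ of this position of the hot spot are the solutions of [5]

$$\Phi=\Phi_n\equiv\begin{cases}n\pi+\gamma,& n\text{ even},\\ (n+1)\pi-\gamma,& n\text{ odd}.\end{cases} \tag{17}$$

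The orders $n=0$, $n=1$ and $n\ge2$ form the primary, secondary and LR tracks of the time-integrated image. We call an image *interior* if its ray crosses the star, and *exterior* otherwise.

### A. Integrated flux

The track structure is governed by the quantity

$$\lambda\equiv\partial_b\Phi_R(0)=\frac{6M}{R^2}-\frac1{r_o}-\frac1D \tag{18}$$

and by the following lemma, proved in Appendix A. Its second case proves, and extends to finite distances, the behaviour found numerically in Ref. [6].

**Lemma 2.** *As $\vartheta$ runs from $0$ to $\pi$, the function $\Phi_R$ increases strictly from $0$ to a maximum $\Phi_{\max}$ and then decreases strictly to $\pi$. There are three cases.*

1. *If $R\le3M$, then $\Phi_{\max}=\infty$, reached by the inward ray with $b=3\sqrt3M$.*
2. *If $R>3M$ and $\lambda>0$, then $\pi<\Phi_{\max}<\infty$, reached at the unique stationary point of Eq. (14).*
3. *If $\lambda\le0$, then $\Phi_{\max}=\pi$ and the decreasing part is absent.*

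**Theorem 2.** *Fix $M$, $R$, $r_o$, $D$ and $\gamma$.*

*(a) The constant-density star has exactly one primary image. For each $n\ge1$ it has exactly two, one or no images of order $n$, according as $\Phi_n<\Phi_{\max}$, $\Phi_n=\Phi_{\max}$ or $\Phi_n>\Phi_{\max}$.*

*(b) Every fluid star has at least this many images of each order.*

*(c) If $R\le3M$, every fluid star has exactly one exterior image of each order $n\ge0$, no interior primary image, and at least one interior image of each order $n\ge1$. Every interior image of order $n$ satisfies*

$$b\le b_n<\frac{\Phi_n-\pi}{\lambda}, \tag{19}$$

*where $b_n$ is the unique root of $\Phi_R(b)=\Phi_n$ in $(0,3\sqrt3M)$.*

*Proof.* Part (a) follows from Lemma 2, since $\Phi_0<\pi<\Phi_n$ for $n\ge1$.

For (b), Theorem 1 gives $\Phi\ge\Phi_R$ at every $\vartheta$, and the two functions agree at $\vartheta=0$ and $\vartheta=\pi$. Apply the intermediate value theorem on each side of the maximum of $\Phi_R$.

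For (c), the exterior rays form the increasing part of $\Phi_R$ and do not depend on the interior. On the interior rays, $\Phi\ge\Phi_R>\pi$ and $\Phi_R$ increases with $b$. This gives the stated orders and $b\le b_n$.

It remains to prove the second inequality in Eq. (19). Since $u'(R)\ge0$ and $C\le1$,

$$\psi(R)=\frac\pi2+\arcsin\frac{bu'(R)}{C(R)}\ge\frac\pi2+bu'(R).$$

Together with $Z<1$ in Eq. (14), this yields $\Phi_R(b)>\pi+\lambda b$. ∎

The bounds in (b) and $b\le b_n$ are attained by the constant-density star, so they cannot be improved. They include the secondary image, which lies outside the range of the strong-deflection formulas of Refs. [7,8].

As an example, take a face-on orbit with $r_o=12M$ and $D=1000M$. Equation (19) shows that *every* fluid star with $R\le3M$ has a secondary track at $b<2.7M$, well inside the black-hole critical curve $b=3\sqrt3M$. Part (a) also shows that the constant-density stars with $R=2.5M$ and $R=3M$ have the same number of tracks at each order. The difference seen in Ref. [4] is thus an effect of finite resolution.

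On a circular orbit with inclination $i$, the angle $\gamma$ covers $[\pi/2-i,\pi/2+i]$. Hence $\Phi_n$ covers an interval of half-width $i$ centred at $(n+\frac12)\pi$. For the constant-density star, the pair of tracks of order $n\ge1$ is therefore present exactly when

$$i>i_n\equiv\Big(n+\frac12\Big)\pi-\Phi_{\max}. \tag{20}$$

The angle $i_1$ is the critical inclination noticed in Ref. [4]. By Theorem 2(b), no other equation of state gives a larger one.

Compactness gives no corresponding upper bound on the number of images. Given $M$ and any $R>3M$, take a uniform core of radius $5M/2$ inside a uniform envelope of density $\epsilon$, with total mass $M$. As $\epsilon\to0$, the metric obtained by integrating inwards from $R$ converges in $C^1$ to that of the regular constant-density star of radius $5M/2$. For small $\epsilon$ we thus obtain a fluid star with $u'>0$ somewhere. Its outermost LR makes $\Phi$ infinite, so it has images of every order.

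### B. Magnitudes

Let the hot spot radiate isotropically with bolometric luminosity $L$, and let $g$ be the ratio of observed to emitted frequency. Consider a beam of azimuthal width $d\chi$ about the radial direction. In the rest frame of the source it fills the solid angle $[gN(D)/N(r_o)]^2\sin\vartheta\,d\vartheta\,d\chi$. At the observer its cross section is $D^2Z(D)\sin\gamma\,|d\Phi|\,d\chi$. The energy and the arrival rate of the photons each contribute a factor $g$, so one image has flux

$$F=\frac{L\,g^4N(D)^2}{4\pi r_o^2D^2}\;\frac{b}{Z(r_o)Z(D)\sin\gamma\;|\partial_b\Phi|}. \tag{21}$$

The factor $g$ depends only on the orbit and on the conserved quantities of the ray. It is bounded above and below by positive constants.

Now let $R\downarrow9M/4$ for the constant-density star. On compact subsets of $[0,3\sqrt3M)$, Eq. (14) converges with its derivative to

$$\pi+2\arcsin\frac{4b}{27M}+\int_{9M/4}^D\frac{w\,b\,dr}{r^2Z}. \tag{22}$$

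This function increases from $\pi$ to $\infty$ with a finite, positive derivative. Every interior image therefore tends to a definite position and, by Eq. (21), to a *non-zero* flux.

The arrival time, however, diverges. For $R\le3M$ we have $\cos\theta=-u'/(uC)\le-u'/u$ at the surface. Theorem 1 then shows that, in any fluid star with $R\le 3M$, the light of each interior image spends in the star a time

$$\Delta t\ge\frac{2R^2}{\sqrt{M(4R-9M)}}\,\arccos\frac{R-3M}{\sqrt{R(R-2M)}}. \tag{23}$$

This bound grows like $(R-9M/4)^{-1/2}$.

Exactly at $R=9M/4$, Eq. (4) gives $u\propto e^x$ inside. The entering rays have no turning point, and one obtains the black-hole image of Ref. [4]. That image is not the limit of the images of a steadily orbiting source around regular stars. A regular star near the limit shows it only temporarily, until the delayed interior images arrive.

### C. Centroid and reconstruction of the interior

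The centroid is the flux-weighted mean of the image positions at a given arrival time. Like the tracks and the magnitudes, it depends on the interior only through $\Phi$ and $T$. Conversely, the resolved tracks of one edge-on orbit give $\Phi(b)$ for all $b$, because $\gamma$ then covers $(0,\pi)$. We now ask whether these data determine the star, with $M$, $r_o$ and $D$ known.

**Theorem 3.** *(a) A fluid star without LRs is determined, among all fluid stars, by its function $\Phi$. In particular, $\Phi$ determines $R$ and the equation of state up to the central pressure.*

*(b) Let a fluid star be smooth for $r<R$, with $d\rho/dr<0$ on $(0,R)$ and $d^2\rho/dr^2<0$ at the centre. Suppose that $u'>0$ somewhere inside, as is the case whenever $R<3M$. Then the star belongs to a family of fluid stars, parametrized by an arbitrary small function, with pairwise different equations of state and the same $M$, $R$, $\Phi$ and $T$. Their sound speeds are uniformly close to that of the original star.*

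*Proof of (a).* A star with an LR has $\Phi=\infty$ at the impact parameter of its outermost LR. Any star with the given $\Phi$ therefore has $u'<0$ everywhere, and $y=u^{-2}$ can be used as a coordinate. Subtracting the known contribution of $r_o<r<D$ from $\Phi$ leaves

$$2b\int_{b^2}^{b_o^2}\frac{dx}{dy}\,\frac{dy}{\sqrt{y-b^2}}.$$

Abel inversion, as in the Herglotz–Wiechert method of seismology, gives $x(y)$ and hence $u(x)$. The first of Eqs. (4) gives $W$. The second, with the known Cauchy data at $r_o$, gives $v$. This fixes the metric, and with it $\rho$ and $p$. ∎

Part (b) is proved in Appendix B. The underlying ambiguity is that of a seismic low-velocity zone [17]. What we add is that Einstein's equations, pressure isotropy, regularity and monotonicity of the density do not remove it. A strictly subluminal sound speed does not remove it either, and ultracompact stars with this property have been computed in Ref. [10].

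The density hypothesis in (b) cannot simply be dropped. By Theorem 1, one interior ray distinguishes the constant-density star from every other fluid star with the same $M$ and $R$.

## IV. Conclusions

We have shown that the constant-density star gives the least bending, the shortest travel time and the fewest images among all fluid stars of a given mass and radius. Its image count and critical inclinations follow exactly from Eq. (14). The models studied in Ref. [4] are thus the extremal members of a much larger class, and their tracks give bounds that hold for every equation of state with non-increasing density.

For fluid stars, this gives a precise form to the compactness conjecture of Ref. [4]. Compactness fixes the minimum number of images of each order, but not their actual number. Every transparent fluid star with $R\le3M$ has interior images of all orders $n\ge1$, confined by Eq. (19). For the constant-density star they remain bright arbitrarily close to the Buchdahl limit, at the cost of the delay (23).

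Ideal hot-spot observations determine a star without LRs completely. For the ultracompact stars of Theorem 3(b), no improvement in resolution can determine the equation of state from sources outside the photon sphere. We have not addressed absorption, rotation or dynamical stability.

## Appendix A: Proof of Lemma 2

For $r>3M$ in the exterior, the function

$$k\equiv-\frac{u'}{u}=\frac{r-3M}{\sqrt{r(r-2M)}}$$

is positive and increasing, since $dk/dr=M(2r-3M)[r(r-2M)]^{-3/2}$.

*Exterior rays.* For outward rays, the integrand $bu/Z$ increases with $b$, and hence with $\vartheta$. For inward rays, substitute $bu=\sin\beta$. The leg from the turning point to $r_j\in\{r_o,D\}$ becomes

$$\int_{\arcsin[bu(r_j)]}^{\pi/2}\frac{d\beta}{k},$$

with $k$ evaluated where $u=\sin\beta/b$. Increasing $b$ shortens the range and increases $k$. So $\Phi_R$ decreases with $b$, and again increases with $\vartheta$.

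*Interior rays.* Differentiating Eq. (14) gives

$$\partial_b\Phi_R=\frac{2u'}{ZC^2}\bigg|_{R}+\int_{x(R)}^\infty\frac{w\,u}{Z^3}\,dx. \tag{A1}$$

At $b=0$ this is Eq. (18), because $u\,dx=dr/r^2$ in vacuum.

If $R\le3M$, then $u'(R)\ge0$ and Eq. (A1) is positive. The ray with $b=3\sqrt3M$ is not regular, so $\Phi_R$ diverges there. This proves case 1.

Let now $R>3M$, and let $k_R$, $y_R$ and $Q_R$ be the surface values of $k$, $y=u^{-2}$ and $Q$. We have

$$\frac{u\,dx}{Z^3}=\frac{dy}{2k\,(y-b^2)^{3/2}}.$$

The function $w/k$ is non-increasing in $y$ and falls from $2/k_R$ to zero. Hence $w/k=(2/k_R)\,\mu\big((y,\infty)\big)$ almost everywhere, for a compactly supported probability measure $\mu$ on $[y_R,\infty)$ that does not depend on $b$. Put

$$s=y_R-b^2,\qquad a=Q_R^{-1}-y_R=k_R^2/Q_R>0,$$

so that $k_R^2/C(R)^2=a/(a+s)$. Exchanging the order of integration in Eq. (A1), we obtain

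$$\partial_b\Phi_R=\frac2{k_R}\bigg[-\frac{a}{(a+s)\sqrt s}+\frac1{\sqrt s}-\int\frac{d\mu(Y)}{\sqrt{Y-b^2}}\bigg]=\frac{2\sqrt s}{k_R(a+s)}\,\big[1-H(z)\big], \tag{A2}$$

where

$$z=\frac{s}{a+s},\qquad H(z)=\int\frac{d\mu(Y)}{\sqrt{z\,[z+\kappa(1-z)]}},\qquad \kappa=\frac{Y-y_R}{a}\ge0 .$$

The logarithm of the integrand is strictly convex in $z\in(0,1]$. Therefore $H$ is strictly convex, with $H(0^+)=\infty$ and $H(1)=1$. It follows that $H-1$ has at most one zero in $(0,1)$, and is positive before it and negative after it.

As $b$ increases from $0$ to $b_R$, the variable $z$ decreases from $y_RQ_R<1$ to $0$. Thus $\partial_b\Phi_R$ is negative near $b_R$. It has exactly one zero in $(0,b_R)$ if $\lambda>0$, and none otherwise. Joining the interior and exterior rays at $b_R$ proves cases 2 and 3. ∎

## Appendix B: Proof of Theorem 3(b)

*Optical geometry.* Choose a point $x_2$ inside the star with $u'(x_2)>0$, and put $u_*=u(x_2)$. Since $u\to\infty$ at the centre, there is a largest $x_1<x_2$ with $u(x_1)=u_*$, and $u<u_*$ on $(x_1,x_2)$.

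Choose $\delta>0$ such that $u'>0$ on $[x_2-\delta,x_2]$. Let $\zeta$ be any smooth function with compact support in $(u(x_2-\delta),u_*)$ that is small in the $C^4$ norm. Define

$$X(x)=x+\zeta(u(x))\quad\text{on }[x_1,x_2],\qquad X(x)=x\quad\text{elsewhere}.$$

This is a smooth diffeomorphism, and we set $\tilde u=u\circ X^{-1}$. For every continuous function $G$,

$$\int_{x_1}^{x_2}G(\tilde u)\,dx=\int_{x_1}^{x_2}G(u)\Big(1+\frac{d\zeta}{du}u'\Big)dx=\int_{x_1}^{x_2}G(u)\,dx. \tag{B1}$$

The extra term is a total derivative, and it integrates to zero because $u(x_1)=u(x_2)$.

A ray that does not reach $x_2$ is unaffected. A ray that does reach it has $bu_*<1$, because $u'(x_2)>0$. Such a ray crosses the whole of $[x_1,x_2]$ in both geometries and then meets the same function $u$. The integrands in Eq. (8) depend on $x$ only through $u$. By Eq. (B1), $\Phi$ and $T$ are unchanged for all $b$.

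*Matter.* Put $\tilde W=1-\tilde u''/\tilde u$. Let $\tilde v$ solve $\tilde v''=(1-\tilde W/2)\tilde v$, with $\tilde v=v$ for $x\ge x_2$. By Eq. (4), the metric

$$d\tilde s^2=\tilde v^{-2}(-\tilde u^2dt^2+dx^2+d\Omega^2)$$

has a perfect-fluid source. It equals the original metric for $x\ge x_2$, so $M$ and $R$ are unchanged.

For $x\le x_1$ we have $\tilde W=W$, and reduction of order gives

$$\tilde v=v\,(A+B\xi),\qquad \xi=\int_{-\infty}^x r^2dx=\int_0^r\frac{r\,dr}{\sqrt f}.$$

The constants satisfy $A\to1$ and $B\to0$ as $\zeta\to0$. The function $\xi$ is smooth at the centre. On $x\le x_1$, the new metric is therefore the old one multiplied by the smooth positive factor $(A+B\xi)^{-2}$, and the centre remains regular.

On the compact ball $x\le x_2$, the new metric converges to the old one in $C^4$ as $\zeta\to0$. In particular $\tilde v>0$ and $\tilde v'<0$, so it has the form (1), and $\tilde\rho\to\rho$ and $\tilde p\to p$ in $C^2$.

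On this ball, $\rho$ and $p$ are positive, with a non-degenerate maximum at the centre and no other critical point. For $\rho$ this is the hypothesis, and for $p$ it follows from the Tolman–Oppenheimer–Volkoff (TOV) equation. These properties persist under small spherically symmetric perturbations in $C^2$. Hence $\tilde\rho$ and $\tilde p$ are positive and strictly decreasing. They define an equation of state, and $d\tilde p/d\tilde\rho\to dp/d\rho$ uniformly on the ball.

*Distinctness.* On $[x_2-\delta,x_2]$, the inverse function of $\tilde u$ is $x(u)+\zeta(u)$. Different functions $\zeta$ thus give different stars. All of them have the same $r$, $m$ and $p$ at $x_2$. For a given equation of state, the TOV equations have a unique solution inwards from these data. The equations of state are therefore pairwise different. ∎
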